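\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark} \rm}{\end{remark}}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\def\parpo#1#2{\{#1,#2\}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\brke}[2]{\langle #1,#2\rangle}
\def\M{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}

\begin{document}
\title{Poisson quasi-Nijenhuis manifolds\\ and arbitrary integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The integrals of the closed Toda lattice are known to be the traces of the powers of the tensor field $N$ of a Poisson quasi-Nijenhuis structure. We prove that the same is true for every Liouville integrable system, and for every choice of its integrals, near any regular Liouville torus. If the integrals are polynomial in the momenta and the configuration space is parallelizable, it is true on every region of bounded momenta, singular fibers included. This covers, below any given energy, the closed Toda lattices of all affine Lie algebras. On the whole phase space the statement can fail. However, we prove it for two general classes of systems, and we obtain global structures for the lattices of type $B_n^{(1)}$ and $D_{n+1}^{(2)}$. We also compute the Poisson brackets of the traces whenever the 3-form of the structure is a multiple of $d\Tr N$. This gives a necessary and sufficient condition for involutivity in a setting where only sufficient ones were known.
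\end{abstract}

\section{Introduction}

On a Poisson-Nijenhuis (PN) manifold \cite{MMR,KM} the functions $H_k=\frac1{2k}\Tr(N^k)$ associated with the recursion operator $N$ Poisson commute, and many integrable systems arise in this way. Such systems are nevertheless special. Brouzet and Fernandes \cite{Br,Fe} found obstructions to a non degenerate bi-Hamiltonian description near a single Liouville torus, and these obstructions are present for a generic Hamiltonian \cite{BB}.

In a Poisson quasi-Nijenhuis (PqN) manifold the torsion of $N$ is governed by a closed 3-form $\phi$. The definition is due to Sti\'enon and Xu \cite{SX}, who asked for applications to integrable systems. The first one was given by Falqui, Mencattini, Ortenzi and Pedroni \cite{FMOP}. They exhibited a PqN structure whose functions $H_k$ are the integrals of the closed Toda lattice of type $A^{(1)}$, proved geometrically that the $H_k$ commute, and observed that this fails for other PqN structures. The lattices of type $C_n^{(1)}$ and $A_{2n}^{(2)}$ were then treated in \cite{CFMP1}, and one more lattice in \cite[Example 17]{CFMP2}; it is the one of type $A_{2n-1}^{(2)}$, although it is not given this name there. In all these cases $\phi=dH_1\wedge\Omega$ for some 2-form $\Omega$. Under this assumption, sufficient conditions for involutivity were obtained in the published version of \cite{FMOP} and in \cite{CFMP1,CFMP2}. The most recent one \cite[Theorem 13]{CFMP2} is that $\Omega$ be a product of two 1-forms.

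Our purpose is to determine how far the result of \cite{FMOP} extends. The main conclusion is that the PqN description is not a peculiarity of the Toda lattices: \emph{any} $n$ independent commuting functions are, near a Liouville torus, the functions $H_1,\dots,H_n$ of a PqN structure (Theorem \ref{thm:torus}). For integrals that are polynomial in the momenta, the neighborhood of a torus can be replaced by an arbitrarily large energy sublevel set (Theorem \ref{thm:poly}). This applies to all closed Toda lattices, including the exceptional ones. On the whole phase space we add the series $B_n^{(1)}$ and $D_{n+1}^{(2)}$ to the four known ones, and we treat the last classical series, $D_n^{(1)}$, outside a hyperplane (Theorem \ref{thm:toda}). We have not been able to remove this hyperplane, nor the energy bound for the exceptional lattices.

The plan is as follows. Section \ref{sec:pqn} contains the definitions and reformulates the problem in terms of closed 2-forms. In Section \ref{sec:inv} we compute all the brackets $\parpo{H_j}{H_k}$ when $\phi=dH_1\wedge\Omega$, and we show that they need not vanish. Liouville tori are the subject of Section \ref{sec:torus}, where we also point out a global obstruction. Section \ref{sec:cot} deals with cotangent bundles and with separable systems, and Section \ref{sec:toda} with the three remaining series of Toda lattices.

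\section{Poisson quasi-Nijenhuis manifolds and closed 2-forms}
\label{sec:pqn}

We regard a Poisson tensor as a map $\pi:T^*\M\to T\M$, with bracket $\parpo fg=\brke{df}{\pi dg}$. For a 2-form $\sigma$ we put $\sigma^\flat X=i_X\sigma$. A \emph{PqN manifold} $(\M,\pi,N,\phi)$ consists of a Poisson tensor $\pi$, a $(1,1)$ tensor field $N$ compatible with $\pi$ in the sense of \cite{KM} (in particular, $N\pi=\pi N^*$), and a 3-form $\phi$ such that $\phi$ and $i_N\phi$ are closed and the Nijenhuis torsion of $N$ is
\begin{equation}
\label{torsion}
T_N(X,Y)=\pi(i_Yi_X\phi)\,.
\end{equation}
It is \emph{involutive} if the functions $H_k=\frac1{2k}\Tr(N^k)$ Poisson commute. From the identity $NL_XN=L_{NX}N-i_XT_N$ one obtains, as in \cite[Section 2]{FMOP},
\begin{equation}
\label{LM}
\brke{dH_{k+1}-N^*dH_k}{X}=-\tfrac12\Tr\left(N^{k-1}\pi\,(i_X\phi)^\flat\right),\qquad k\ge1\,.
\end{equation}

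We need the following deformation theorem, see \cite[Section 6]{FMOP} and \cite{FMP}. Here $d_N=i_Nd-d\,i_N$, and $[\cdot,\cdot]_\pi$ is the Koszul bracket with the sign convention of \cite{CFMP1}.

\begin{prop}
\label{prop:def}
If $(\M,\pi,N_0)$ is a PN manifold and $\eta$ is a closed 2-form, then $N=N_0+\pi\eta^\flat$ and $\phi=d_{N_0}\eta+\frac12[\eta,\eta]_\pi$ define a PqN structure on $(\M,\pi)$.
\end{prop}

Let $(\M,\omega)$ be a symplectic manifold of dimension $2n$ and let $\pi=(\omega^\flat)^{-1}$. If $\omega=\sum dq_i\wedge dp_i$, then $\parpo{q_i}{p_j}=\delta_{ij}$. Taking $N_0=0$ above, we see that \emph{every closed 2-form $\eta$ defines a PqN structure with $N=\pi\eta^\flat$}. All PqN structures on $(\M,\pi)$ are of this kind. Indeed, compatibility implies that the Schouten bracket $[\pi,N\pi]$ vanishes \cite{SX}, which for invertible $\pi$ means that $\omega(N\cdot,\cdot)$ is closed.

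We attach to $\eta$ the polynomial $\chi_\eta(z)=z^n-f_1z^{n-1}-\dots-f_n$ defined by
\begin{equation}
\label{chi}
(z\omega-\eta)^n=\chi_\eta(z)\,\omega^n\,.
\end{equation}
It is a quotient of Pfaffians, so that $\det(z-N)=\chi_\eta(z)^2$ and
\begin{equation}
\label{newton}
\sum_{k\ge1}H_kz^{-k}=-\log\Big(1-\sum_{k=1}^nf_kz^{-k}\Big)\,.
\end{equation}
Hence $H_1=f_1$, the $n$-tuples $(H_1,\dots,H_n)$ and $(f_1,\dots,f_n)$ are polynomial functions of each other, and all the $H_k$ are polynomials in the first $n$ of them. To prescribe the traces is therefore to prescribe $\chi_\eta$. The following case will be used repeatedly.

\begin{lem}
\label{lem:tri}
If $\omega=\sum dx_i\wedge dy_i$ and $\eta=\sum dK_i\wedge dy_i$, where the $K_i(x,y)$ are arbitrary functions, then $\chi_\eta(z)=\det(z-\partial K/\partial x)$.
\end{lem}
\begin{pf}
We have $(z\omega-\eta)^n=n!\bigwedge_i\big((z\,dx_i-dK_i)\wedge dy_i\big)$. All the $dy_i$ occur as factors, so only the $x$-derivatives of $K$ contribute.
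\end{pf}

\section{An involutivity criterion and a non involutive example}
\label{sec:inv}

In the next theorem $\pi$ may be degenerate. We use the formal series
\[
h(z)=\sum_{k\ge1}H_kz^{-k},\qquad R(z)=\sum_{l\ge0}N^lz^{-l-1},\qquad Z(z)=R(z)\,\pi dH_1\,.
\]

\begin{theorem}
\label{thm:inv}
Let $(\M,\pi,N,\phi)$ be a PqN manifold such that $\phi=dH_1\wedge\Omega$ for some 2-form $\Omega$. Then
\begin{equation}
\label{bracket}
\parpo{h(z)}{h(w)}=-\tfrac14\Tr\left(R(z)R(w)\,\pi\left(i_{Z(w)}i_{Z(z)}(\Omega\wedge\Omega)\right)^\flat\right).
\end{equation}
In particular, $H_1$ commutes with all the $H_k$, and the manifold is involutive if and only if the right-hand side of \eqref{bracket} vanishes.
\end{theorem}
\begin{pf}
If $S$ is a series in $N$ and $\sigma$ is a 2-form, put $\tau(S,\sigma)=\frac12\Tr(S\pi\sigma^\flat)$. Since $S\pi$ is skewsymmetric, for any 1-forms $\beta,\gamma$ we have
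\begin{equation}
\label{tau}
\tau(S,\beta\wedge\gamma)=\brke{\beta}{S\pi\gamma}\,.
\end{equation}
Let $\alpha=dH_1$, $a_z=\tau(R(z),\Omega)$ and $\beta_z=i_{Z(z)}\Omega$. From $i_X\phi=\brke\alpha X\Omega-\alpha\wedge i_X\Omega$ and \eqref{tau} we get, as in \cite{CFMP1},
\[
\tau(R(z),i_X\phi)=a_z\brke\alpha X+\Omega(X,Z(z))=\brke{a_z\alpha-\beta_z}{X}\,.
\]
Thus the relations \eqref{LM} sum up to $(z-N^*)\,dh(z)=(1-a_z)\alpha+\beta_z$. Putting $S=R(z)R(w)$ and using $\brke{\alpha}{S\pi\alpha}=0$, we find
\begin{equation}
\label{three}
\parpo{h(z)}{h(w)}=(1-a_z)\brke{\alpha}{S\pi\beta_w}+(1-a_w)\brke{\beta_z}{S\pi\alpha}+\brke{\beta_z}{S\pi\beta_w}\,.
\end{equation}
Let $b=\Omega(Z(z),Z(w))$. The identity $(w-z)S=R(z)-R(w)$ gives
\begin{gather*}
(w-z)\brke{\alpha}{S\pi\beta_w}=b\,,\qquad (w-z)\brke{\beta_z}{S\pi\alpha}=-b\,,\\
(w-z)\,\tau(S,\Omega)=a_z-a_w\,.
\end{gather*}
As $w-z$ is not a zero divisor, the first two terms in \eqref{three} add up to $-b\,\tau(S,\Omega)$. By \eqref{tau},
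\[
\parpo{h(z)}{h(w)}=\tau(S,\beta_z\wedge\beta_w-b\,\Omega)\,.
\]
This is \eqref{bracket}, because $i_{Z(w)}i_{Z(z)}(\Omega\wedge\Omega)=2(b\,\Omega-\beta_z\wedge\beta_w)$. Finally, the right-hand side of \eqref{bracket} has no term in $z^{-1}$, so that $\parpo{H_1}{h(w)}=0$.
\end{pf}

For the closed Toda lattice of \cite{FMOP}, the 2-form $\Omega$ is proportional to $dq_n\wedge dq_1$. The involutivity proved there, as well as \cite[Theorem 13]{CFMP2}, is therefore the case $\Omega\wedge\Omega=0$ of Theorem \ref{thm:inv}. One may wonder whether the hypothesis $\phi=dH_1\wedge\Omega$ is sufficient by itself. It is not.

\begin{prop}
There is a non involutive PqN structure on $\RR^6$ such that $\phi=dH_1\wedge\Omega$.
\end{prop}
\begin{pf}
Let $N_0=\sum_ip_i(\partial_{q_i}\otimes dq_i+\partial_{p_i}\otimes dp_i)$, which forms a PN structure with the canonical $\pi$. Put
\[
P=p_1+p_2+p_3\,,\qquad G=\tfrac12(q_1-q_2)^2+q_1-q_3\,,
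\]
and deform $N_0$ by $\gamma=dG\wedge dP$. We have $[\gamma,\gamma]_\pi=0$ because $\parpo GP=0$, and $d_{N_0}dP=-d(N_0^*dP)=0$. Hence $\phi=dP\wedge d_{N_0}dG$.

The deformed tensor field corresponds to $\eta=\sum_id(p_iq_i+G)\wedge dp_i$. By Lemma \ref{lem:tri}, $kH_k$ is the trace of the $k$-th power of the matrix $(p_i\delta_{ij}+\partial G/\partial q_j)$. Since $\sum_j\partial G/\partial q_j=0$, we obtain $H_1=P$ and
\begin{align*}
H_2&=\tfrac12\textstyle\sum_i p_i^2+(p_1-p_2)(q_1-q_2)+p_1-p_3\,,\\
H_3&=\tfrac13\textstyle\sum_i p_i^3+(p_1^2-p_2^2)(q_1-q_2)+p_1^2-p_3^2\,.
\end{align*}
Their bracket is $\parpo{H_2}{H_3}=(p_1-p_2)^2$.
\end{pf}

\section{The neighborhood of a Liouville torus}
\label{sec:torus}

We turn to the existence problem, beginning with two degrees of freedom. Let $(\theta,J)$ be action-angle variables, and consider
\[
\eta=d\theta_1\wedge d\theta_2+d\theta_1\wedge dG(J)+f(J)\,dJ_1\wedge dJ_2\,.
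\]
This form is closed for all $G$ and $f$, and $\chi_\eta=z^2-(\partial G/\partial J_1)z-f$. So both coefficients can be chosen freely among the functions of the actions. Closed 2-forms built from terms like the last two occur in Bogoyavlenskij's study of incompatible Poisson structures \cite{Bo96}. What matters here is the first term, without which $f$ would not appear in $\chi_\eta$. The same device works in any dimension.

\begin{theorem}
\label{thm:torus}
Let $F_1,\dots,F_n$ be smooth commuting functions on a $2n$-dimensional symplectic manifold. Let $\Lambda$ be a compact connected component of a common level set, on which the $dF_k$ are linearly independent. Then a neighborhood of $\Lambda$, which is a union of Liouville tori, carries an involutive PqN structure $(\pi,N,\phi)$, with the given Poisson tensor $\pi$, such that
\[
\frac1{2k}\Tr(N^k)=F_k\,,\qquad k=1,\dots,n\,.
\]
This structure is invariant under translations of the angle variables, and it is obtained from the action-angle variables by $n$ quadratures.
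\end{theorem}
\begin{pf}
For $n=1$ take $\eta=F_1\omega$. Let $n\ge2$. By the Liouville-Arnold theorem, a neighborhood of $\Lambda$ is the product of $\mathbb T^n$ and an open ball centered at $J=0$, with $\omega=\sum d\theta_i\wedge dJ_i$ and $F_k=F_k(J)$. Let $f_1(J),\dots,f_n(J)$ be the functions that correspond to $H_k=F_k$, $k\le n$, through \eqref{newton}. Define
\[
G_k(J)=\int_0^{J_1}f_k(s,J_2,\dots,J_n)\,ds\,,\qquad \gamma=\sum_{k=2}^ndG_k\wedge dJ_k\,,
\]
and
\begin{equation}
\label{eta-torus}
\eta=d\theta_1\wedge d\theta_2+d\theta_1\wedge dG_1+\sum_{i=3}^nd\theta_i\wedge dJ_{i-1}+\gamma\,.
\end{equation}
This form is closed and translation invariant. It remains to compute $\chi_\eta$. We have
\[
z\omega-\eta=\sum_{i=1}^nd\theta_i\wedge\alpha_i-d\theta_1\wedge d\theta_2-\gamma\,,
\]
where $\alpha_1=z\,dJ_1-dG_1$, $\alpha_2=z\,dJ_2$, and $\alpha_i=z\,dJ_i-dJ_{i-1}$ for $i\ge3$. A non vanishing term of the $n$-th power contains each $d\theta_i$ exactly once. Hence
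\[
\frac{(z\omega-\eta)^n}{n!}=-d\theta_1\wedge d\theta_2\wedge(\alpha_1\wedge\alpha_2-\gamma)\wedge\bigwedge_{i=3}^n(d\theta_i\wedge\alpha_i)\,.
\]
Comparing with $\omega^n/n!$ and putting $\nu=\alpha_3\wedge\dots\wedge\alpha_n$, we get
\begin{equation}
\label{chi-torus}
\chi_\eta(z)\,dJ_1\wedge\dots\wedge dJ_n=(\alpha_1\wedge\alpha_2-\gamma)\wedge\nu\,.
\end{equation}
Now $dJ_2\wedge\nu=z^{n-2}dJ_2\wedge\dots\wedge dJ_n$, while $\alpha_i\wedge\nu=0$ gives $dJ_{i-1}\wedge\nu=z\,dJ_i\wedge\nu$ for $i\ge3$. Therefore
\[
dJ_k\wedge\nu=z^{n-k}\,dJ_2\wedge\dots\wedge dJ_n\,,\qquad k=2,\dots,n\,.
\]
It follows that only the derivatives $\partial G_k/\partial J_1=f_k$ enter \eqref{chi-torus}, and that
\[
\chi_\eta(z)=(z-f_1)z^{n-1}-\sum_{k=2}^nf_kz^{n-k}\,.
\]
Thus $H_k=F_k$ for $k\le n$. The other $H_k$ are polynomials in these, so the structure is involutive.
\end{pf}

So, near a regular torus, Liouville integrability of a Hamiltonian $H$ is equivalent to the existence of an involutive PqN structure with $H_1=H$ and with $H_1,\dots,H_n$ independent. The neighborhood cannot in general be replaced by the whole manifold.

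\begin{prop}
\label{prop:obs}
Let $F_1,\dots,F_n$ be smooth functions on $\mathbb{CP}^n$, $n\ge2$, endowed with the Fubini-Study form; for instance, the components of the toric moment map. There is at most one constant $a$ such that $F_1,\dots,F_{n-1},F_n+a$ are the functions $H_1,\dots,H_n$ of a PqN structure on $\mathbb{CP}^n$.
\end{prop}
\begin{pf}
The closed 2-form $\eta$ of such a structure is cohomologous to $c\,\omega$ for some $c\in\RR$. Integrating \eqref{chi}, we find that the mean value of $\chi_\eta(z)$ is $(z-c)^n$. Hence $f_1=F_1$ determines $c$, and with it the mean value of $f_n$. By \eqref{newton}, adding $a$ to $H_n$ adds $a$ to $f_n$.
\end{pf}

\section{Cotangent bundles and separable systems}
\label{sec:cot}

The constructions of this section do not use action-angle variables, and they are not affected by the singularities of the Liouville foliation.

Let $Q$ be an $n$-dimensional manifold with a global coframe $e^1,\dots,e^n$, for example an open subset of $\RR^n$ or a Lie group. Then $T^*Q=Q\times\RR^n$ and $\omega=-d\sum p_ie^i$. For an $\RR^n$-valued function $K(q,p)$, let $\eta$ be the pull-back of $\omega$ by the map $(q,p)\mapsto(q,K(q,p))$. (Such pull-backs are familiar from the theory of fouling maps, see \cite{AMP}.) Then
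\begin{equation}
\label{fiber}
\chi_\eta(z)=\det\left(z-\partial K/\partial p\right).
\end{equation}
For a coordinate coframe this is Lemma \ref{lem:tri} with $x=p$ and $y=-q$. A change of coframe replaces $\partial K/\partial p$ with a conjugate matrix.

\begin{theorem}
\label{thm:poly}
Let $F_1,\dots,F_n$ be polynomials in $p$ with coefficients in $C^\infty(Q)$, and let $\rho$ be any positive continuous function on $Q$. Then the open set $\{|p|<\rho(q)\}\subset T^*Q$ carries a PqN structure, with the canonical Poisson tensor, such that $H_k=F_k$ for $k=1,\dots,n$. It is involutive if the $F_k$ commute.
\end{theorem}
\begin{pf}
Let $f=(f_1,\dots,f_n)$ correspond to the $F_k$ through \eqref{newton}, and let $m$ bound the degrees in $p$ of the $f_k$. For an $n\times n$ matrix $M$, define $\sigma(M)\in\RR^n$ by $\det(z-M)=z^n-\sum_k\sigma_k(M)z^{n-k}$. In view of \eqref{fiber}, we have to solve $\sigma(\partial K/\partial p)=f$. We first solve a universal problem with small data, and then we rescale.

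Let $v$ be the first column of $M$, and $M'$ the matrix of the other columns. The function $\sigma$ is affine in $v$, that is,
\[
\sigma(M)=C(M')\,v+b(M')\,,
\]
where the matrix $C$ and the vector $b$ are polynomial in $M'$. If the columns of $M'$ are the first $n-1$ vectors of the standard basis, then $M$ is a companion matrix and $\sigma(M)=v$. At this point $C$ is the identity.

Let $g(x;c)$ be the general $\RR^n$-valued polynomial of degree at most $m$ in $x\in\RR^n$, where $c$ is the list of its coefficients. Write $x'=(x_2,\dots,x_n)$ and consider, for an unknown $\cK(x;c)\in\RR^n$, the Cauchy problem
\[
\frac{\partial\cK}{\partial x_1}=C\Big(\frac{\partial\cK}{\partial x'}\Big)^{-1}\left(g(x;c)-b\Big(\frac{\partial\cK}{\partial x'}\Big)\right),\qquad
\cK|_{x_1=0}=(x_2,\dots,x_n,0)\,.
\]
The right-hand side is analytic near the initial data, because $C$ is the identity there. We apply the Cauchy-Kovalevskaya theorem with $(x,c)$ as independent variables. It gives $\delta>0$ and an analytic function $\cK$ such that
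\[
\sigma(\partial\cK/\partial x)=g(x;c)\qquad\mbox{for }|x|<\delta,\ |c|<\delta\,.
\]

Choose a smooth function $r$ on $Q$ with $r>\rho/\delta$. For a smooth function $T\ge1$ on $Q$, define $c(q)$ by
\[
g_k(x;c(q))=T(q)^{-k}f_k(q,r(q)x)\,,\qquad k=1,\dots,n\,.
\]
If $c_0(q)$ is the value obtained for $T=1$, then $|c|\le|c_0|/T$. So we can choose $T$ in such a way that $|c(q)|<\delta$ on $Q$. The function
\[
K(q,p)=T(q)\,r(q)\,\cK\big(p/r(q);c(q)\big)
\]
is smooth for $|p|<\rho(q)$, and $\partial K/\partial p=T\,\partial\cK/\partial x$. Since $\sigma_k$ is homogeneous of degree $k$, we obtain $\sigma_k(\partial K/\partial p)=T^kg_k(p/r;c)=f_k(q,p)$.
\end{pf}

The closed Toda lattices and the Calogero-Moser systems have Hamiltonians $H=\frac12|p|^2+V(q)$ and complete sets of commuting integrals that are polynomial in $p$, see \cite{Bo76,RS,Pe}. Taking $\rho=1+\sqrt{2|E-V|}$, we obtain

\begin{cor}
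\label{cor:all}
Consider the closed Toda lattice of any affine Lie algebra (twisted or untwisted, classical or exceptional), or an $n$-particle Calogero-Moser system (rational, trigonometric, hyperbolic or elliptic). For every $E\in\RR$, the invariant open set $\{H<E\}$ carries an involutive PqN structure whose functions $H_1,\dots,H_n$ are the usual integrals of the system.
\end{cor}

There are two situations in which $K$ can be written down globally. The first one is that of a suitable Lax matrix.

\begin{prop}
\label{prop:lax}
Let $L$ be a smooth real $n\times n$ matrix on $T^*Q$ whose $j$-th column depends only on $q$ and $p_j$, for every $j$. Then there is a PqN structure on $T^*Q$ such that $\Tr(N^k)=2\Tr(L^k)$ for all $k$.
\end{prop}
\begin{pf}
Apply \eqref{fiber} to $K_i=\sum_j\int_0^{p_j}L_{ij}(q,s)\,ds$.
\end{pf}

The usual Lax matrix of the closed Toda lattice of type $A^{(1)}$ has this form, so we recover a global PqN description of the system considered in \cite{FMOP}. Another example is Moser's matrix, $L_{jj}=p_j$ and $L_{ij}=g/(q_i-q_j)$ for $i\ne j$, with $g\in\RR$. It gives, for every $n$, an involutive PqN structure for the Calogero potential $-g^2\sum_{i<j}(q_i-q_j)^{-2}$; the three-particle Calogero model appears in \cite{FMOP}. For the repulsive sign this matrix is not real, and one can use Corollary \ref{cor:all} instead.

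The second situation is that of separation of variables.

\begin{prop}
\label{prop:sep}
Suppose that $\omega=\sum dx_i\wedge dy_i$, where $x_i:\M\to\RR$ and $y_i:\M\to I_i$ are smooth functions and the $I_i$ are open intervals. Let $z_i\in C^\infty(I_i)$ and $\varphi_i\in C^\infty(\RR\times I_i)$, and assume that the numbers $z_i(y_i)$ are pairwise distinct at every point of $\M$. Let $\chi$ be the monic polynomial of degree $n$ such that
\begin{equation}
\label{sep}
\chi(z_i(y_i))=\varphi_i(x_i,y_i)\,,\qquad i=1,\dots,n\,.
\end{equation}
Put
\begin{equation}
\label{eta-sep}
\eta=\sum_iz_i\,dx_i\wedge dy_i-dG\wedge\sum_idy_i\,,\qquad
G=\sum_j\frac{\int_0^{x_j}\varphi_j(s,y_j)\,ds}{\prod_{l\ne j}(z_j-z_l)}\,.
\end{equation}
Then $\eta$ defines an involutive PqN structure on $\M$, and $\chi_\eta=\chi$.
\end{prop}
\begin{pf}
We have $\eta=\sum dK_i\wedge dy_i$ with $K_i=z_ix_i-G$. If $P(z)=\prod_i(z-z_i)$, then $\partial K_i/\partial x_j=z_i\delta_{ij}-\varphi_j/P'(z_j)$. This is a rank one perturbation of a diagonal matrix, so Lemma \ref{lem:tri} gives
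\[
\chi_\eta(z)=P(z)\Big(1+\sum_j\frac{\varphi_j}{P'(z_j)(z-z_j)}\Big)\,.
\]
By Lagrange interpolation, this is $\chi(z)$.

Involutivity follows from Jacobi's classical argument. Differentiating \eqref{sep}, we see that $\sum_kz_i^{n-k}df_k$ is a combination of $dx_i$ and $dy_i$. Hence $\pi$ vanishes on every pair of these $n$ 1-forms. Since the Vandermonde matrix of the $z_i$ is invertible, $\parpo{f_k}{f_l}=0$ for all $k,l$.
\end{pf}

\section{The closed Toda cases $B_n^{(1)}$, $D_{n+1}^{(2)}$ and $D_n^{(1)}$}
\label{sec:toda}

These lattices have phase space $\RR^{2n}$ and Hamiltonian
\[
H=\frac12\sum_{i=1}^np_i^2+\sum_{i=1}^{n-1}e^{q_i-q_{i+1}}+
\begin{cases}
e^{-q_1}+e^{q_n}&\mbox{for }D_{n+1}^{(2)},\ n\ge2,\\
e^{-q_1-q_2}+e^{q_n}&\mbox{for }B_n^{(1)},\ n\ge2,\\
e^{-q_1-q_2}+e^{q_{n-1}+q_n}&\mbox{for }D_n^{(1)},\ n\ge3.
\end{cases}
\]
We will use the $2\times2$ Lax matrices of \cite{Sk,KJC} and the separation variables of Kuznetsov \cite{Ku}. To apply Proposition \ref{prop:sep}, we must check that these variables are real and regular everywhere.

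\subsection{The Lax matrices and the separation variables}

Put $z=\lambda^2$ and $\bar f(\lambda)=f(-\lambda)$. Consider the matrices
\begin{gather*}
\ell_m=\begin{pmatrix}\lambda-p_m&-e^{-q_m}\\ e^{q_m}&0\end{pmatrix},\qquad
W_B=\begin{pmatrix}1&-1/\lambda\\ 1/\lambda&0\end{pmatrix},\\
W_D(q,p)=\begin{pmatrix}p^2-\lambda^2&2\lambda\cosh q-2p\sinh q\\ -2\lambda\cosh q-2p\sinh q&4\sinh^2q\end{pmatrix}.
\end{gather*}
We distinguish two cases:
\begin{itemize}
\item[(B)] for $D_{n+1}^{(2)}$, we put $U_0=W_B$, $\kappa(\lambda)=1/\lambda$ and $\xi=1$;
\item[(D)] for $B_n^{(1)}$ and $D_n^{(1)}$, we put $U_1=W_D(q_1,p_1)$, $\kappa(\lambda)=2\lambda$ and $\xi=0$.
\end{itemize}
In both cases we continue with $U_m=\ell_mU_{m-1}\bar\ell_m^{\,T}$. Then $U_m=\left(\begin{smallmatrix}\cA_m&\bar\cB_m\\ \cB_m&\cC_m\end{smallmatrix}\right)$, where
\begin{equation}
\label{rec}
\begin{split}
\cA_m&=(p_m^2-z)\cA_{m-1}+e^{-2q_m}\cC_{m-1}\\
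&\quad+e^{-q_m}\big((p_m+\lambda)\cB_{m-1}+(p_m-\lambda)\bar\cB_{m-1}\big)\,,\\
\cB_m&=-e^{q_m}(\lambda+p_m)\cA_{m-1}-\bar\cB_{m-1}\,,\qquad \cC_m=e^{2q_m}\cA_{m-1}\,.
\end{split}
\end{equation}
By induction, $\cA_m$ and $\cC_m$ are polynomials in $z$, and $\cB_m-\xi/\lambda$ is a polynomial in $\lambda$. If we give degree one to $\lambda$ and to the $p_i$, the leading part of $\cA_m$ is $\prod_{i\le m}(p_i^2-z)$, while $\deg\cB_m\le2m-1$ and $\deg\cC_m\le2m-2$. Since $\det\ell_m=1$, we have
\begin{equation}
\label{qdet}
\cA_m\cC_m-\cB_m\bar\cB_m=\kappa^2\,.
\end{equation}

One checks by substitution that $W_B$ and $W_D$ satisfy the reflection algebra, which in our notation reads
\begin{equation*}
\begin{split}
\parpo{U_{ij}(\lambda)}{U_{kl}(\mu)}&=\frac{U_{il}(\lambda)U_{kj}(\mu)-U_{kj}(\lambda)U_{il}(\mu)}{\lambda-\mu}\\
&\quad+\frac{U_{ik}(\lambda)U_{jl}(\mu)-U_{lj}(\lambda)U_{ki}(\mu)}{\lambda+\mu}\,.
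\end{split}
\end{equation*}
The entries of $\ell_m$ satisfy the same relation without the second fraction, and they commute with those of $U_{m-1}$. Under these conditions the passage from $U_{m-1}$ to $U_m$ preserves the reflection algebra (see \cite[Proposition 2]{Sk} and \cite[Section 3]{Ku}). We will only use the following components, where the index $m=n$ is omitted:
\begin{align}
\parpo{\cA(\lambda)}{\cA(\mu)}&=0\,,\label{AA}\\
\parpo{\cA(\lambda)}{\cB(\mu)}&=\frac{\cA(\lambda)\cB(\mu)-\cB(\lambda)\cA(\mu)}{\lambda-\mu}+\frac{\bar\cB(\lambda)\cA(\mu)-\cA(\lambda)\cB(\mu)}{\lambda+\mu}\,,\label{AB}\\
\parpo{\cB(\lambda)}{\cB(\mu)}&=\frac{\cC(\lambda)\cA(\mu)-\cA(\lambda)\cC(\mu)}{\lambda+\mu}\,.\label{BB}
\end{align}

Next we relate $U_m$ to a symmetric matrix. We start from $L_0=0$ (of size one) and $u_0=v_0=1$ in case (B), and from
\[
L_1=\diag(p_1,-p_1),\qquad u_1=(e^{q_1/2},e^{-q_1/2})^T,\qquad v_1=(e^{-q_1/2},e^{q_1/2})^T
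\]
in case (D). Then we put
\[
L_m=\begin{pmatrix}
p_m&e^{-q_m/2}u_{m-1}^T&0\\
e^{-q_m/2}u_{m-1}&L_{m-1}&e^{-q_m/2}v_{m-1}\\
0&e^{-q_m/2}v_{m-1}^T&-p_m
\end{pmatrix},
\]
and we let $u_m$ and $v_m$ be $e^{q_m/2}$ times the first and the last basis vector. Let $\Gamma_m$ be the $2\times2$ matrix $(u_m,v_m)^T(\lambda-L_m)^{-1}(u_m,v_m)$. We claim that
\begin{equation}
\label{weyl}
\begin{gathered}
\det(\lambda-L_m)=(-1)^m\lambda^\xi\cA_m\,,\\
(\Gamma_m)_{11}=\frac{\cB_m}{\cA_m}\,,\qquad(\Gamma_m)_{22}=-\frac{\bar\cB_m}{\cA_m}\,,\qquad\det\Gamma_m=-\frac{\cC_m}{\cA_m}\,.
\end{gathered}
\end{equation}
This is immediate for the initial matrices. The Schur complement of the middle block of $\lambda-L_m$ is $S=\diag(\lambda-p_m,\lambda+p_m)-e^{-q_m}\Gamma_{m-1}$. If \eqref{weyl} holds for $m-1$, the first of \eqref{rec} gives $\det S=-\cA_m/\cA_{m-1}$. Since $\Gamma_m=e^{q_m}S^{-1}$, the other two relations in \eqref{rec} complete the induction.

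\begin{lem}
\label{lem:sep}
There exist real-analytic functions $t_i,\lambda_i$ on $\RR^{2n}$ and constants $\varepsilon_i=\pm1$ such that $\omega=\sum_{i=1}^n dt_i\wedge d\lambda_i$ and
\[
\cA=\prod_{i=1}^n(\lambda_i^2-z)\,,\qquad \cB(\pm\lambda_i)=\varepsilon_i\,\kappa(\pm\lambda_i)\,e^{\pm t_i}\,.
\]
The $\lambda_i^2$ are pairwise distinct at every point, and in case {\rm(B)} the $\lambda_i$ are positive.
\end{lem}
\begin{pf}
As $L_n$ is real and symmetric, \eqref{weyl} shows that $\cA$ has only real zeros in $\lambda$ and that $\cB/\cA$ has only simple poles. By \eqref{qdet}, $\cB$ does not vanish at a nonzero root of $\cA$, so these roots are simple.

In case (B) the function $\cB$ has a pole at $\lambda=0$, so that $\cA(0)\ne0$. The positive roots $\lambda_1>\dots>\lambda_n$ are then analytic functions on $\RR^{2n}$.

In case (D), suppose that $\cA$ vanishes to order at least four at $\lambda=0$. Then $\cB$ vanishes to order at least three, and \eqref{qdet} is contradicted. Hence the roots of $\cA$ as a polynomial in $z$ are simple, $z_1>\dots>z_n\ge0$, and $\lambda_i=\sqrt{z_i}$ is analytic for $i<n$. At $\lambda=0$ we have $U_1=yy^T$, with $y=(p_1,-2\sinh q_1)^T$. Consequently $\cA(0)=a^2$ and $\cB(0)=ab$, where $(a,b)^T=\ell_n(0)\cdots\ell_2(0)\,y$. We define $\lambda_n=a/(\lambda_1\cdots\lambda_{n-1})$. This is an analytic square root of $z_n$, it is not identically zero, and it divides $\cB(0)$.

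Thus, in both cases, the functions $\cB(\pm\lambda_i)/\kappa(\pm\lambda_i)$ are analytic on $\RR^{2n}$. Since $\kappa$ is odd, \eqref{qdet} shows that their product is $1$ on the dense set $\lambda_n\ne0$, hence everywhere. This defines $\varepsilon_i$ and $t_i$.

It suffices to compute the brackets where $\lambda_n\neq0$. By \eqref{AA}, the $\lambda_i$ commute. Evaluating \eqref{AB} at $\mu=\lambda_j$ and dividing by $\cA(\lambda)$, we get
\[
-\sum_i\frac{2\lambda_i}{z-\lambda_i^2}\,\parpo{\lambda_i}{\cB(\mu)}\big|_{\mu=\lambda_j}=\frac{2\lambda_j}{z-\lambda_j^2}\,\cB(\lambda_j)\,.
\]
Therefore $\parpo{\lambda_i}{\cB(\mu)}|_{\mu=\lambda_j}=-\delta_{ij}\cB(\lambda_j)$, that is, $\parpo{t_j}{\lambda_i}=\delta_{ij}$. For $i\ne j$, the chain rule then reduces $\parpo{\cB(\lambda_i)}{\cB(\lambda_j)}$ to the value of \eqref{BB} at $(\lambda_i,\lambda_j)$, which is zero. Hence $\parpo{t_i}{t_j}=0$.
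\end{pf}

\subsection{The PqN structures}

The usual integrals of the three lattices are the coefficients of the transfer function of \cite{Sk,KJC}. We normalize it as
\begin{equation}
\label{transfer}
\chi(z)=(-1)^n\cdot\begin{cases}
\Tr(W_BU_n)+2\xi/z&\mbox{for }D_{n+1}^{(2)}\mbox{ and }B_n^{(1)},\\
\Tr\big(W_D(q_n,p_n)\,U_{n-1}\big)&\mbox{for }D_n^{(1)}.
\end{cases}
\end{equation}

\begin{theorem}
\label{thm:toda}
Let $\M=\RR^{2n}$ for the lattices $B_n^{(1)}$ and $D_{n+1}^{(2)}$, and let $\M=\{q_n\ne0\}\subset\RR^{2n}$ for the lattice $D_n^{(1)}$. Then $\M$ carries a real-analytic involutive PqN structure, with the canonical Poisson tensor, such that:
\begin{enumerate}
\item $\det(z-N)=\chi(z)^2$, where $\chi$ is given by \eqref{transfer};
\item $H_1=2H$;
\item $H_1,\dots,H_n$ are functionally independent.
\end{enumerate}
\end{theorem}
\begin{pf}
By the remarks after \eqref{rec}, $\chi$ is a monic polynomial of degree $n$ in $z$, with leading part $\prod_i(z-p_i^2)$. The Jacobian determinant of its coefficients with respect to $p$ is therefore not identically zero. Thus item 3 follows from item 1.

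Consider $\cE=(\cB-\bar\cB)/\lambda-2\xi/z$, which is a polynomial in $z$. By Lemma \ref{lem:sep} (and by continuity where $\lambda_n=0$),
\begin{equation}
\label{Evalues}
\cE|_{z=\lambda_i^2}=\begin{cases}2(\varepsilon_i\cosh t_i-1)/\lambda_i^2&\mbox{in case (B)},\\ 4\varepsilon_i\cosh t_i&\mbox{in case (D)}.\end{cases}
\end{equation}
Expanding $\cB/\cA=u_n^T(\lambda-L_n)^{-1}u_n$ at infinity, we find
\begin{equation}
\label{Eexp}
\frac{\cE}{\cA}=\frac{2e^{q_n}}{z}+\frac{2\left(p_n^2e^{q_n}+|u_{n-1}|^2\right)}{z^2}+O(z^{-3})\,.
\end{equation}
Moreover,
\begin{equation}
\label{open}
\sum_i\lambda_i^2=\frac12\Tr(L_n^2)=\sum_{i=1}^np_i^2+2\sum_{i=1}^{n-1}e^{q_i-q_{i+1}}+2V_0\,,
\end{equation}
where $V_0=e^{-q_1}$ in case (B) and $V_0=e^{-q_1-q_2}$ in case (D).

For $D_{n+1}^{(2)}$ and $B_n^{(1)}$ we have $\chi=(-1)^n(\cA-\cE)$. By \eqref{Evalues}, $\chi(\lambda_i^2)$ is an analytic function of $(t_i,\lambda_i)$ alone. Hence Proposition \ref{prop:sep} applies with $x_i=t_i$, $y_i=\lambda_i$ and $z_i=\lambda_i^2$, where $I_i=(0,\infty)$ in case (B) and $I_i=\RR$ in case (D). The form \eqref{eta-sep} is analytic on $\RR^{2n}$, and it defines an involutive PqN structure satisfying item 1. By \eqref{Eexp} and \eqref{open}, $H_1=\sum_i\lambda_i^2+2e^{q_n}=2H$.

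For $D_n^{(1)}$ we use the change of variables that underlies \cite[Proposition 2]{Ku},
\[
e^{-\tilde q_n}=4\sinh^2(q_n/2)\,,\qquad \tilde p_n=-p_n\tanh(q_n/2)\,,
\]
the other coordinates being unchanged. It is an analytic symplectic map from $\{q_n\ne0\}$ to $\RR^{2n}$, and we denote pull-backs along it by a tilde. If $\zeta=1+4e^{\tilde q_n}=\coth^2(q_n/2)$, then
\begin{equation}
\label{ids}
\begin{aligned}
\zeta\tilde p_n^2&=p_n^2\,,&\qquad \zeta e^{-\tilde q_n}\tilde p_n&=-2p_n\sinh q_n\,,\\
\zeta e^{-\tilde q_n}&=2\cosh q_n+2\,,&\qquad \zeta e^{-2\tilde q_n}&=4\sinh^2q_n\,.
\end{aligned}
\end{equation}
By \eqref{rec}, $z\tilde\cE=-2ze^{\tilde q_n}\cA_{n-1}+\lambda(\cB_{n-1}-\bar\cB_{n-1})$. Using \eqref{rec} again, together with \eqref{ids}, we obtain
\begin{align*}
\zeta\tilde\cA-2z\tilde\cE&=(p_n^2-z)\cA_{n-1}+4\sinh^2q_n\;\cC_{n-1}\\
&\quad-2p_n\sinh q_n\,(\cB_{n-1}+\bar\cB_{n-1})+2\lambda\cosh q_n\,(\cB_{n-1}-\bar\cB_{n-1})\,,
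\end{align*}
which is $(-1)^n\chi$. Thus $\chi(\tilde\lambda_i^2)=8(-1)^{n+1}\varepsilon_i\tilde\lambda_i^2\cosh\tilde t_i$, and Proposition \ref{prop:sep} applies with $x_i=\tilde t_i$ and $y_i=\tilde\lambda_i$. Finally, \eqref{Eexp} gives
\[
H_1=\sum_i\tilde\lambda_i^2+4\tilde p_n^2e^{\tilde q_n}+4e^{q_{n-1}}\,,
\]
and this equals $2H$ by \eqref{open} and \eqref{ids}.
\end{pf}

\begin{rem}
Two comments on the scope of these results are in order.
\begin{enumerate}
\item Together with \cite{FMOP,CFMP1,CFMP2}, Theorem \ref{thm:toda} provides global involutive PqN structures for six of the seven classical series of closed Toda lattices. For $D_n^{(1)}$ and for the exceptional lattices, Corollary \ref{cor:all} provides one on $\{H<E\}$ for every $E$. The structure depends on $E$, and we do not know whether a single one exists on all of $\RR^{2n}$. The argument of Proposition \ref{prop:obs} uses compactness and gives no obstruction there.
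\item The structures of Sections \ref{sec:torus}--\ref{sec:toda} are built from the integrals, from a Lax matrix, or from separation variables. Unlike those of \cite{FMOP,CFMP1,CFMP2}, they are not claimed in general to be polynomial in the momenta or to satisfy $\phi=dH_1\wedge\Omega$. In fact the $F_k$ in Theorem \ref{thm:poly} need not commute, so the PqN axioms alone impose no local relation on $H_1,\dots,H_n$. Any proof of integrability within PqN geometry must therefore rest on an additional hypothesis, such as the one analyzed in Theorem \ref{thm:inv}.
\end{enumerate}
\end{rem}

\end{document}
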